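\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage{hyperref}
\usepackage{indentfirst}
\usepackage[left=4cm, right=4cm, top=4cm, bottom=2.25cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\newcommand\ceil[1]{\left\lceil#1\right\rceil}
\newcommand\cT{\mathcal{T}}
\newcommand\oN{\overline{N}}

\title{A short proof of Yan's theorem on spanning trees with large maximum degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A recent theorem of Yan says, roughly, that if $\Delta\gg n/\log n$, then minimum degree $n-n^{1-(1+o(1))\Delta/n}$ forces an $n$-vertex graph to contain all $n$-vertex trees with maximum degree at most $\Delta$. We give an elementary one-page proof of this theorem. The proof is deterministic, has no case distinctions, and yields a stronger statement: minimum degree $n-e^{-6}n^{1-\Delta/n}$ suffices for all $n$ and $\Delta$.
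\end{abstract}

\section{Introduction}
How large must the minimum degree of a graph be to force a given spanning subgraph? Questions of this kind go back to Dirac's 1952 theorem on Hamilton cycles~\cite{D}, and many of them are surveyed by K\"uhn and Osthus~\cite{KO}. This paper concerns spanning trees. Write $\cT(n,\Delta)$ for the family of trees on $n$ vertices in which no degree exceeds $\Delta$.

In 1995, Koml\'os, S\'ark\"ozy, and Szemer\'edi~\cite{KSS1} proved that if $\eps>0$ and $\Delta$ are fixed and $n$ is large, then minimum degree $(1/2+\eps)n$ forces an $n$-vertex graph to contain all of $\cT(n,\Delta)$. In 2001, they~\cite{KSS2} allowed $\Delta$ to be as large as $cn/\log n$ for some $c=c(\eps)>0$, and showed that this order of magnitude cannot be increased. In 2025, Yan obtained the following result for larger $\Delta$.

\begin{theorem}[{\cite[Theorem 1.1]{Y}}]\label{thm:yan}
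Given $\eps>0$, there is a constant $C>1$ with the following property for all large enough $n$. If $\Delta\geq Cn/\log n$ and $k=\ceil{(n-1)/\Delta}-1\geq2$, then every $n$-vertex graph $G$ with $\delta(G)\geq n-n^{1-(1+\eps)/k}$ contains a copy of each $T\in\cT(n,\Delta)$.
\end{theorem}

The proof in~\cite{Y}, which is the only one we are aware of, treats two ranges of $\Delta$ separately. In each range it distinguishes three kinds of trees, according to their bare paths and the distribution of their leaves. It relies on the theorems of Dirac and Hall, and on the inequalities of Azuma and Chernoff. We give one argument for all trees and all $\Delta$, which needs none of these tools. It also replaces the error in the exponent by an absolute constant factor.

\begin{theorem}\label{thm:main}
Let $n\geq2$ and $\Delta\geq1$. Every $n$-vertex graph $G$ with
\[\delta(G)\geq n-e^{-6}n^{1-\Delta/n}\]
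contains a copy of each $T\in\cT(n,\Delta)$.
\end{theorem}

Yan's theorem follows at once.

\begin{proof}[Proof of Theorem~\ref{thm:yan}]
Take $C=1+6/\eps$. As $0<k<n/\Delta$ and $\Delta\log n/n\geq C$, we have
\[n^{1-(1+\eps)/k}\leq n^{1-(1+\eps)\Delta/n}\leq e^{-\eps C}n^{1-\Delta/n}\leq e^{-6}n^{1-\Delta/n},\]
so Theorem~\ref{thm:main} applies.
\end{proof}

The random graph version~\cite[Corollary 1.2]{Y} is sharpened in the same way, by the same deduction as in~\cite{Y}.

\begin{corollary}\label{cor:random}
If $1\leq\Delta\leq n/2$, then with probability tending to $1$ as $n\to\infty$, the random graph $G(n,1-e^{-7}n^{-\Delta/n})$ contains all trees in $\cT(n,\Delta)$.
\end{corollary}
\begin{proof}
Let $m=e^{-6}n^{1-\Delta/n}$. The degree $X$ of a given vertex in the complement is binomial, and its mean $\mu$ satisfies $\mu\leq m/e$ and $\mu=\Omega(\sqrt n)$. The Chernoff Bound~\cite[Corollary 2.3]{JLR} gives $\mathbb{P}(X\geq2\mu)\leq2e^{-\mu/3}=o(1/n)$. So with probability $1-o(1)$ the minimum degree is at least $n-1-2\mu\geq n-m$, and Theorem~\ref{thm:main} applies.
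\end{proof}

The exponent in Theorem~\ref{thm:main} is asymptotically optimal when $\Delta\gg n/\log n$, apart from the rounding of $n/\Delta$ to an integer; see~\cite[Corollary 1.4]{Y}. A standard example shows also that $e^{-6}$ cannot be replaced by $2$. Let $n=r^2$ with $r$ even, and join two points of $[r]^2$ if they differ in both coordinates. All degrees equal $(r-1)^2>n-2\sqrt n$. However, if $(a,b)$ and $(a',b')$ are adjacent, then $(a,b')$ is a third vertex adjacent to neither. Hence this graph does not contain the $n$-vertex tree with two adjacent vertices of degree $n/2$.

Our method comes from graph packing. We finish the embedding with the switching argument of Sauer and Spencer~\cite{SS}. The closest versions of it that we know are due to Kaul and Reiniger~\cite{KR}, who work with sums of the largest degrees, and to Gy\H{o}ri, Kostochka, McConvey, and Yager~\cite{GKMY}, who allow forbidden positions. Before switching, we place the vertices of high degree. Treating these first is a familiar strategy in packing problems; see, for example, Bollob\'as, Kostochka, and Nakprasit~\cite{BKN} and Alon and Yuster~\cite{AY}. We place them using an exponential potential, a technique of Erd\H{o}s and Selfridge~\cite{ES}, in the form used for online load balancing by Aspnes, Azar, Fiat, Plotkin, and Waarts~\cite{AAFPW}. The quantity we balance is a relative of the sum of leaf degrees controlled in~\cite[Lemma 3.2]{Y}, which is adapted from work of Montgomery, Pavez-Sign\'e, and Yan~\cite{MPY}. Our contribution is to combine these techniques without any loss in the exponent.

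Section~\ref{sec:prelim} sets up notation and explains the idea. Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}, which uses no result from the papers above.

\section{Preliminaries}\label{sec:prelim}
We fix notation and note two inequalities in Section~\ref{sec:useful}, and motivate the argument in Section~\ref{sec:outline}.

\subsection{Notation and useful inequalities}\label{sec:useful}
Logarithms are natural, and $d(u)$ always denotes the degree of $u$ in the whole tree $T$. An \emph{embedding} is an injective map on vertices that sends edges to edges. For $w\in V(G)$, let $\oN(w)=V(G)\setminus N_G(w)$. Note that $w\in\oN(w)$, and that $v\in\oN(w)$ if and only if $w\in\oN(v)$.

We will use that
\begin{equation}\label{eq:convex}
e^{tx}-1\leq xe^t\qquad\text{for }t\geq0\text{ and }0\leq x\leq1,
\end{equation}
which holds since $e^{tx}\leq(1-x)+xe^t$ by convexity, and that
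\begin{equation}\label{eq:square}
4t^2\leq e^t\qquad\text{for }t\geq6,
\end{equation}
which holds since $e^6>144$ and $e^t/t^2$ increases for $t\geq2$.

\subsection{Proof overview}\label{sec:outline}
Suppose that $\delta(G)\geq n-m$, and place the vertices of $T$ bijectively on those of $G$. If some edge $xy$ of $T$ lands on a non-edge, we try to repair it by exchanging the positions of $x$ and another vertex $z$. When $x$ has low degree, almost every position is suitable for $x$. The difficulty is that $z$ must be able to move to the position $w$ of $x$. This fails exactly when a neighbour of $z$ sits in $\oN(w)$, so the number of unsuitable $z$ is at most the total degree of the vertices placed in $\oN(w)$.

The vertices of low degree contribute little to this total. It is therefore enough to embed the vertices of high degree so that their contribution, which we call the load of $w$, is slightly less than $n$ for every $w$, and never to move them again. There are few such vertices, so each has at least $n/2$ possible positions, and a greedy choice keeps all the loads small enough.

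\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
Let $G$ and $T$ be as in Theorem~\ref{thm:main}, and set
\[t=6+\frac{\Delta\log n}{n},\qquad m=e^{-t}n,\qquad B=\{u\in V(T):d(u)>2t\}.\]
The minimum degree condition says that $|\oN(w)|\leq m$ for every $w\in V(G)$. The degrees in $T$ sum to less than $2n$, so $|B|<n/t$. Given a map $\psi$ from a set $A\subset B$ to $V(G)$, define the \emph{load} of $w\in V(G)$ to be
\[\ell(w)=\sum_{u\in A:\ \psi(u)\in\oN(w)}d(u).\]
We embed $T[B]$ with small loads in Section~\ref{sec:high}, and extend this embedding to $T$ in Section~\ref{sec:low}.

\subsection{High degree vertices}\label{sec:high}
\begin{lemma}\label{lemma:load}
There is an embedding of $T[B]$ into $G$ under which $\ell(w)\leq n-2n/t$ for every $w\in V(G)$.
\end{lemma}
\begin{proof}
Root $T$ anywhere, and embed the vertices of $B$ one at a time in order of distance from the root, so that each has at most one earlier neighbour. Throughout, we track the potential
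\[\Phi=\sum_{w\in V(G)}e^{t\ell(w)/\Delta},\]
which initially equals $n$.

Let $u$ be the next vertex. Call $v\in V(G)$ \emph{available} if it is unused and is adjacent to the image of the earlier neighbour of $u$, if there is one. As $t\geq6$, at least $n-|B|-m\geq n/2$ vertices are available. Embedding $u$ at $v$ increases $\Phi$ by
\[\left(e^{td(u)/\Delta}-1\right)\cdot\sum_{w\in\oN(v)}e^{t\ell(w)/\Delta}.\]
Since $d(u)\leq\Delta$, the first factor is at most $e^td(u)/\Delta$ by~\eqref{eq:convex}. The second factor, summed over all $v\in V(G)$, gives at most $m\Phi$, because each $w$ lies in at most $m$ of the sets $\oN(v)$. So for some available $v$, the second factor is at most $2m\Phi/n=2e^{-t}\Phi$. Embed $u$ at this vertex. Then $\Phi$ is multiplied by at most $1+2d(u)/\Delta\leq e^{2d(u)/\Delta}$.

As $\sum_{u\in B}d(u)<2n$, at the end every $w\in V(G)$ satisfies $e^{t\ell(w)/\Delta}\leq\Phi\leq ne^{4n/\Delta}$. Taking logarithms gives $t\ell(w)\leq\Delta\log n+4n=(t-2)n$.
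\end{proof}

\subsection{Low degree vertices}\label{sec:low}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an embedding of $T[B]$ given by Lemma~\ref{lemma:load}, with loads $\ell(w)$. Extend it to a bijection $\psi:V(T)\to V(G)$ with as few bad edges as possible, where an edge of $T$ is \emph{bad} if its image is not an edge of $G$. Suppose that there is a bad edge. No edge of $T[B]$ is bad, so this edge has an endpoint $x\notin B$. We look for a vertex $z\in V(T)\setminus B$ such that
\begin{enumerate}[label=\alph*)]
    \item\label{a} $\psi(z)$ is adjacent to $\psi(u)$ for every $u\in N_T(x)$, and
    \item\label{b} $\psi(x)$ is adjacent to $\psi(u)$ for every $u\in N_T(z)$.
\end{enumerate}

At most $d(x)m\leq2tm$ vertices $z$ fail~\ref{a}. If $z$ fails~\ref{b}, then it is a neighbour in $T$ of one of the at most $m$ vertices $u$ with $\psi(u)\in\oN(\psi(x))$. Among these vertices $u$, the ones in $B$ have total degree $\ell(\psi(x))$, and the others have total degree at most $2tm$. Hence the number of vertices that lie in $B$, fail~\ref{a}, or fail~\ref{b} is at most
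\[|B|+\ell(\psi(x))+4tm<\frac nt+\left(n-\frac{2n}t\right)+4te^{-t}n\leq n,\]
using~\eqref{eq:square}. So a suitable $z$ exists.

By~\ref{a}, we have $z\neq x$, as $x$ is in a bad edge, and $z\notin N_T(x)$, as $G$ has no loops. Exchange the images of $x$ and $z$. This moves no vertex of $B\cup N_T(x)\cup N_T(z)$. By~\ref{a} and~\ref{b}, no edge containing $x$ or $z$ is now bad, while all other edges keep their images. The new bijection thus extends the same embedding of $T[B]$ and has fewer bad edges, a contradiction. Therefore $\psi$ is an embedding of $T$ into $G$.
\end{proof}

\end{document}
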